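\documentclass[envcountsame,envcountsect,runningheads,a4paper]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\cone}{\operatorname{cone}}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title{Transducibility of Uniformly Recurrent\\ Morphic Sequences is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Transducibility of Uniformly Recurrent Morphic Sequences}
\institute{}
\maketitle

\begin{abstract}
  We give an algorithm that decides, for any two uniformly recurrent morphic
  sequences, whether some finite-state transducer transforms the first into the
  second. The substitutions are not restricted, and the transducers may erase
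  letters. The degrees of classical sequences such as those of Thue--Morse,
  Fibonacci, Tribonacci and Chacon can therefore be compared mechanically.

  The main tool is a characterisation of transducibility by a single number,
  the `slope' of a transduction. Up to powers of the dominant eigenvalue, the
  slopes lie in a computable finite set, except for a class of sequences of
  Pisot type. For that class there can be infinitely many slopes, and we show
  that any one of them can be exchanged for one from a computable finite set.
\end{abstract}

\section{Introduction}

A finite-state transducer (FST) scans an infinite sequence once, with bounded
memory, and answers every letter with a finite, possibly empty, word. For
example, a counter modulo~$3$ is enough to delete every third letter of the
period doubling sequence $\mathsf{P} = 101\,110\,101\,011\cdots$, which leaves
$\mathsf{P}' = 10\,11\,10\,01\cdots$. We write $x \ge y$ if some FST transforms
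the sequence $x$ into the sequence $y$, and $x \equiv y$ if also $y \ge x$. The
classes of $\equiv$ are the \emph{degrees} of Endrullis, Hendriks and
Klop~\cite{ehk}. The ultimately periodic sequences form the least degree.

Several features of this partial order are known. The degree of the squares is
an atom~\cite{eghz}, there are infinitely many atoms~\cite{ekks}, some pairs of
degrees have no supremum and some have no infimum~\cite{ekb}, and there is a
diamond~\cite{kaufmann}. Much of this work concerns sequences with ever longer
blocks of zeros, whose transducts can be described by pumping~\cite{eghz}.

The best-known sequences of combinatorics on words have no long repetitions to
pump. It is pointed out in~\cite{ekks} that there is no method to tell whether
$x \ge y$, even for concrete sequences, and two test cases are given:
\begin{enumerate}[label=(\alph*)]
  \item the sequences $\mathsf{P}$ and $\mathsf{P}'$ above;
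  \item the Thue--Morse sequence and the Mephisto Waltz.
\end{enumerate}
These sequences are morphic and uniformly recurrent, as are the Fibonacci,
Tribonacci, paperfolding, Rudin--Shapiro and Chacon sequences. We solve the
comparison problem for the whole class: \emph{for uniformly recurrent morphic
sequences $x$ and $y$ it is decidable whether $x \ge y$}
(Theorem~\ref{thm:main}).

Our main tool is a characterisation of transducibility by slopes
(Theorem~\ref{thm:slopes}). We draw $x$ and $y$ as self-similar tilings of the
line, with a common expansion factor $\lambda$. A transducer advances through the
two tilings at speeds of constant ratio $s$, its slope. Whether a number $s$ is
a slope can be read off from the superposition of the first tiling and the
second one stretched by $s$. The difficulty is to reduce to finitely many $s$.
If $\lambda$ is not a Pisot number, we do this with the Perron--Frobenius theorem
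(Proposition~\ref{prop:nonpisot}); Salem numbers need no special treatment. If
$\lambda$ is a Pisot number, then either the singularities of $y$ bound the
numerator of $s$ (Proposition~\ref{prop:wild}), or there are so few of them that
$s$ can be moved to a slope with a bounded numerator
(Proposition~\ref{prop:tame}).

The closest earlier result is that of Durand and Leroy~\cite{dl22}, who decide
whether one minimal substitution subshift is a factor of another. A factor map
preserves length and sees a bounded window. A transducer changes length, and its
state depends on the entire past. In dynamical terms we must allow a change of
time and a finite covering of unknown degree; for such coverings see~\cite{gls}.
The effect of transducers on eigenvalues and on recurrence is studied
in~\cite{stem,pritykin,bgkpv}.

We borrow several ideas. The pigeonhole argument of Lemma~\ref{lem:length}
follows Durand~\cite{durand98,cobham}, and the lemma is related to the rigidity
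theorem of~\cite{bs}. Overlaps of tilings were studied by
Solomyak~\cite{solomyak}. The coordinates of Section~\ref{sec:coordinates} are
those of Rauzy fractals~\cite{rauzy,mt}, and Lemma~\ref{lem:fibres} is an
effective form of facts from~\cite{bk}.

\section{Preliminaries}

For standard notions we refer to~\cite{as,queffelec}. All alphabets are finite.
We write $x(i)$ for the $i$-th letter of a sequence $x$, and $x[0,i)$ for its
prefix of length $i$. A sequence is \emph{morphic} if it is a morphic image of a
sequence obtained by iterating a morphism on a letter. It is \emph{uniformly
recurrent} if each of its factors recurs with bounded gaps, and \emph{aperiodic}
if it is not ultimately periodic. A \emph{substitution} is a non-erasing
endomorphism. It is \emph{primitive} if one of its powers maps each letter to a
word containing all letters.

An FST $\aut$ has a finite set $Q$ of states, an initial state, a transition
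function $\delta$, and an output word for each pair of a state and a letter. We
write $\aut(w)$ for its output on a finite or infinite word $w$.

Cut a uniformly recurrent sequence $x$ in front of every occurrence of a fixed
non-empty prefix. There are finitely many different pieces, and naming them by
letters gives a \emph{derived sequence} $x'$. We have $x \equiv x'$, since an
FST finds the cuts with bounded delay and a morphism undoes the naming. We use
the following known results.

\begin{theorem}\label{thm:known}
\begin{enumerate}
  \item Suffixes and infinite FST images of morphic sequences are
    morphic~\cite{as,dekking}.
  \item From a uniformly recurrent morphic sequence one can compute a
    description of it as a letter-to-letter image of a fixed point of a
    primitive substitution~\cite{durand13}. For sequences so described,
    equality and periodicity are decidable~\cite{durand12}.
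  \item Every aperiodic uniformly recurrent morphic sequence has a derived
    sequence that is fixed by a primitive substitution whose images all begin
    with the same letter~\cite{durand98}.
\end{enumerate}
\end{theorem}

We say that $x$ is in \emph{normal form} if it is an aperiodic fixed point of a
substitution $\sigma$ as in (iii), and $\sigma$ also fixes a two-sided extension
of $x$ with the same factors. The last condition is obtained by passing to a
power of $\sigma$. By (ii), a derived sequence in normal form can be found by
exhaustive search.

Let $x$ be in normal form, and let $\lambda > 1$ be the dominant eigenvalue of
$\sigma$. Choose positive lengths $\ell_x(a) \in \rat(\lambda)$ for the letters,
extended additively to words, with $\ell_x(\sigma(a)) = \lambda\ell_x(a)$. A
\emph{tile} is a closed interval of length $\ell_x(a)$ labelled $a$, and its
endpoints are \emph{vertices}. Let $\Omega_x$ be the set of tilings of $\rr$ in
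which consecutive tiles always spell a factor of $x$. The \emph{patch} of a
tiling on an interval consists of the tiles that meet the interval. Two tilings
\emph{agree} on an interval if they have the same patch on it, and they
\emph{share a tile} if some tile belongs to both. Tilings are close if, after a
small translation, they agree on a long interval around $0$. The space
$\Omega_x$ is compact, and the translation flow on it is minimal and uniquely
ergodic~\cite{queffelec}.

The \emph{inflation} $\Phi$ stretches a tiling by $\lambda$ and subdivides its
tiles according to $\sigma$. The two-sided extension of $x$ gives a tiling
$\bX = \Phi\bX$ that spells $x$ on $[0,\infty)$. Moss\'e's recognisability
theorem~\cite{mosse}, with the computable constant of~\cite{dl17}, says that
$\Phi$ is a homeomorphism of $\Omega_x$, and that one can compute $\rho$ such
that for all $n \ge 0$:
\begin{equation}\label{eq:rec}
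  \begin{gathered}
  \text{if $\Phi^nT$ and $\Phi^nT'$ agree on $[\lambda^na,\lambda^nb]$,}\\
  \text{then $T$ and $T'$ agree on $[a+\rho,b-\rho]$.}
  \end{gathered}
\end{equation}
The vertices of $\Phi^{-n}T$, multiplied by $\lambda^n$, are the \emph{vertices
of level $n$} of $T$. For $s > 0$ we write $sT$ and $s\Omega_x$ for the result of
stretching by $s$ without subdividing.

\section{Characterising Transducibility by Slopes}\label{sec:slopes}

From now on $x$ and $y$ are in normal form, with fixed tilings $\bX$ and $\bY$.
A constant is called \emph{computable} if it can be computed from their
substitutions.

\begin{definition}\normalfont
  An FST $\aut$ with $\aut(x) = y$ \emph{has slope} $s > 0$ if
  \[ \ell_x(x[0,i)) - s\,\ell_y(\aut(x[0,i))) \]
  is bounded in $i$. A number is a \emph{slope} if it is the slope of such an FST.
\end{definition}

\begin{example}\label{ex:many}
  The sequence $\mathsf{P}$ is fixed by $1 \mapsto 10$, $0 \mapsto 11$, and
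  $\mathsf{P}(n) = 1$ precisely if the exponent of $2$ in $n+1$ is even. For odd
  $m$, keeping every $m$-th letter thus maps $\mathsf{P}$ to itself. So for
  $x = y = \mathsf{P}$ every odd positive integer is a slope.
\end{example}

To see that every transduction has a slope, we show that the length function is
intrinsic. A function of the index $i$ is \emph{local} in a sequence $u$ if, for
some $k$ and all large $i$, its value depends only on $u(i-k)\cdots u(i+k)$.

\begin{lemma}\label{lem:length}
  Let $u$ and $y$ be in normal form, with eigenvalues $\mu$ and $\lambda$, and let
  $y = w\varphi(u)$ for a word $w$ and a morphism $\varphi$. Put
  $r_i = \ell_u(u[0,i))$ and $q_i = \ell_y(w\varphi(u[0,i)))$. Then $\mu$ and
  $\lambda$ have a common power greater than $1$, and $q_i - cr_i$ is local in
  $u$ for some $c > 0$.
\end{lemma}
\begin{proof}
  Let $\zeta$ be the substitution of $u$, and put $\iota(i) = |\zeta(u[0,i))|$,
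  so that $r_{\iota(i)} = \mu r_i$. By primitivity there is a constant $C$ such
  that for each large $n$ we can choose $m = m(n)$ with
  $(\rho+2)\lambda^m \le \ell_y(\varphi\zeta^n(a)) \le C\lambda^m$ for all
  letters $a$. For $i \ge 1$ write the first vertex of $\bY$ at or after
  $\lambda^{-m}q_{\iota^n(i)}$ as
  \[ f_n(i) = \lambda^{-m}q_{\iota^n(i)} + h_n(i) \,. \]
  By~\eqref{eq:rec}, $h_n(i)$ depends only on $u(i-1)u(i)$. So
  $f_n(i+1) - f_n(i)$ depends only on $u(i-1)u(i)u(i+1)$. These differences, and
  $f_n(1)$, are sums of a number of tile lengths that is bounded independently
  of $n$. Hence $f_n = f_{n+j}$ for some $n$ and some $j \ge 1$. Call this
  function $f$, and let $\nu = \lambda^{m(n+j)-m(n)}$. Then
  \[ f(\iota^j(i)) = \nu f(i) + k(i), \qquad
     k(i) = h_n(\iota^j(i)) - \nu h_{n+j}(i) \,, \]
  and $k(i)$ depends only on $u(i-1)u(i)$. The letters of $u$ have frequencies,
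  so $f(i)/r_i$ tends to some $c_0 > 0$. It follows that $\nu = \mu^j$.

  The function $e(i) = f(i) - c_0r_i$ is $o(r_i)$ and satisfies
  $e(\iota^j(i)) = \nu e(i) + k(i)$. Therefore
  $e(i) = -\sum_{t \ge 0}\nu^{-t-1}k(\iota^{jt}(i))$, which depends only on
  $u(i-1)u(i)$. With $c = c_0\lambda^m\mu^{-n}$, the same is true of
  $q_{\iota^n(i)} - cr_{\iota^n(i)} = \lambda^m(e(i) - h_n(i))$. Finally, by
  recognisability, the letters around an arbitrary index determine its distance
  to the preceding index of the form $\iota^n(i)$, and the word $u(i-1)u(i)$.
  \qed
\end{proof}

\begin{definition}\normalfont
  Let $s > 0$. A \emph{frame} of a pair $(X,Y) \in \Omega_x \times s\Omega_y$ is
  a tile of $X$ together with the patch of $Y$ on that tile, up to translation.
  Let $Z_s$ be the set of limit points of $(\bX - t, s\bY - t)$ for
  $t \to \infty$. If $(X,Y) \in Z_s$, then $X$ and $Y$ are \emph{partners}, and
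  their frames are \emph{frames of $Z_s$}.
\end{definition}

\begin{lemma}\label{lem:runs}
  Let $\aut(x) = y$. Then the eigenvalues of $x$ and $y$ have a common power
  greater than $1$, and $\aut$ has a slope $s$. The flow on $Z_s$ is minimal,
  $Z_s$ has finitely many frames, and some element of $Z_s$ agrees with
  $(\bX,s\bY)$ on a right half-line. Moreover there is a constant $C$, depending
  on $\aut$, such that:
  \begin{enumerate}
    \item if $(X,Y) \in Z_s$ and $X' \in \Omega_x$ agrees with $X$ on $[a,b]$,
      then $X'$ has a partner that agrees with $Y$ on $[a+C,b-C]$;
    \item two partners of a tiling $X \in \Omega_x$ that agree on an interval of
      length $C$ are equal.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A \emph{run} is a two-sided sequence of pairs (state, letter) that follows
  $\delta$ and whose input has only factors of $x$. Choose a factor $z$ of $x$ for
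  which $I = \delta(Q,z)$ is as small as possible. At the end of an occurrence of
  $z$ every run is in $I$, and by the choice of $z$ the word between two such
  ends permutes $I$. So the runs form an extension of a minimal system by
  permutations of a finite set, and so do the pairs of runs with equal input.
  Such an extension is a factor of a finite group extension, and hence a disjoint
  union of finitely many minimal sets.

  A suffix of the computation of $\aut$ on $x$ extends to a run. Let
  $\mathcal{R}$ be the minimal set containing that run. It is closed and open
  among the runs, so membership in it can be read off from any sufficiently long
  window. Consequently, if an input agrees on an interval with the input of
  $r \in \mathcal{R}$, then it carries a run in $\mathcal{R}$ that agrees with $r$
  on that interval, apart from margins of bounded length.

  The suffix is uniformly recurrent, morphic and aperiodic, so it has a derived
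  sequence $u$ in normal form. Suffixes of $x$ and $y$ are morphic images of $u$.
  Apply Lemma~\ref{lem:length} to both. This gives the claim on eigenvalues, and
  a number $s$ such that $\ell_x(x[0,i)) - s\,\ell_y(\aut(x[0,i)))$ is local in
  the computation. Hence a run in $\mathcal{R}$, laid along a tiling $X$ of its
  input, determines by a local rule a tiling $Y \in s\Omega_y$ of its output. The
  pairs $(X,Y)$ so obtained form $Z_s$. This proves all claims except~(ii).

  For (ii), consider one of the finitely many minimal sets of pairs of runs from
  $\mathcal{R}$. On this set the two output tilings either always coincide, or
  differ in every interval of some fixed length.
  \qed
\end{proof}

In test case (b) the eigenvalues are powers of $2$ and of $3$, so the two
sequences are incomparable. In the sequel we pass to powers of the substitutions
and assume that $x$ and $y$ have \emph{the same eigenvalue} $\lambda$, with all
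tile lengths in $K = \rat(\lambda)$.

If $s$ is a slope, then so are $s/\lambda$ and $\lambda s$: one FST applies the
substitution to $y$, and by recognisability another undoes it with bounded delay.
It thus suffices to look for slopes in $[1,\lambda)$. We fix a computable
$\rho \ge 1$ that exceeds all tile lengths and satisfies~\eqref{eq:rec}, both in
$\Omega_x$ and in all $s\Omega_y$ with $1 \le s < \lambda$.

\begin{definition}\normalfont
  An \emph{$R$-conflict} for $s$ is a pair of vertices $t,t' \ge R$ of $s\bY$ such
  that $\bX - t$ and $\bX - t'$ agree on $[-R,R]$, while $s\bY - t$ and
  $s\bY - t'$ agree on $[-R,0)$ and have different tiles starting at $0$.
\end{definition}

\begin{lemma}\label{lem:build}
  Let $s > 0$. If $(\bX,s\bY)$ has finitely many frames on $[0,\infty)$, and for
  some $R > 0$ there is no $R$-conflict, then $s$ is a slope.
\end{lemma}
\begin{proof}
  When it has produced $s\bY$ up to the vertex $t \ge R$, the transducer stores
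  the patch of $\bX - t$ on $[-R,R]$ and the patch of $s\bY - t$ on $[-R,0)$.
  There are finitely many possibilities for these data, and they determine the
  next tile of $s\bY$. The transducer outputs its label, and reads as many letters
  as it needs to update the data. The finite initial part is built into the
  transducer.
  \qed
\end{proof}

Self-similarity now removes the dependence on $\aut$ from Lemma~\ref{lem:runs}.

\begin{theorem}\label{thm:slopes}
  A number $s \in [1,\lambda)$ is a slope if and only if $(\bX,s\bY)$ has finitely
  many frames on $[0,\infty)$ and there is no $5\rho$-conflict. In that case
  $s \in K$, $Z_s$ is minimal, $\Phi Z_s = Z_s$, and the following \emph{lifting
  property} holds: if $(X,Y) \in Z_s$ and $X' \in \Omega_x$ agrees with $X$ on
  $[a,b]$, then $X'$ has a partner that agrees with $Y$ on $[a+2\rho,b-2\rho]$.
\end{theorem}
\begin{proof}
  Sufficiency is Lemma~\ref{lem:build}. Let $s$ be a slope. As $\Phi$ fixes $\bX$
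  and $s\bY$, we have $\Phi Z_s \subseteq Z_s$, with equality by minimality. For
  the lifting property, apply Lemma~\ref{lem:runs}(i) to $\Phi^nX$, $\Phi^nY$ and
  $\Phi^nX'$ with $\lambda^n\rho \ge C$, and return by~\eqref{eq:rec}. In the same
  way Lemma~\ref{lem:runs} yields that partners of one tiling in $\Omega_x$ are
  equal as soon as they share a tile, and that some $(X,Y) \in Z_s$ agrees with
  $(\bX,s\bY)$ on $[2\rho,\infty)$.

  In particular there are finitely many frames on $[0,\infty)$. Two occurrences
  of one frame give $\ell_x(v) = s\,\ell_y(v')$ for non-empty words $v,v'$, so
  $s \in K$. If $t,t'$ were a $5\rho$-conflict, then $X - t$ and $X - t'$ would
  agree on $[-3\rho,3\rho]$. So $X - t$ would have a partner agreeing with
  $Y - t'$ on $[-\rho,\rho]$. That partner shares a tile with $Y - t$ and differs
  from it, which is impossible.
  \qed
\end{proof}

\begin{example}
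  We settle test case (a). With $a = 10$, $b = 11$ and $c = 01$, the sequence
  $\mathsf{P}'$ becomes the fixed point $x$ of $a \mapsto ab$, $b \mapsto ac$,
  $c \mapsto bc$. Let $y = \mathsf{P}$, and let all tiles have length $1$. Under
  the square of the substitution of $x$, all images begin with $a$ and end with
  $c$. So $\bX$ looks the same near all multiples of a high power of $2$. For any
  rational $s = m/n$ and large $k$, the vertices $m2^k - s$ and $m2^{k+1} - s$
  thus form a $5\rho$-conflict. Hence $\mathsf{P}' \not\ge \mathsf{P}$.
\end{example}

\begin{lemma}\label{lem:search}
  Given $M$, one can compute a finite set of slopes that contains every slope
  $s \in [1,\lambda)$ for which $Z_s$ has at most $M$ frames.
\end{lemma}
\begin{proof}
  For such an $s$, the pair $(\bX,s\bY)$ has at most $M'$ frames on $[0,\infty)$,
  where $M' - M$ is the number of tiles of $\bX$ meeting $[0,2\rho]$. Two of the
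  first $M'+1$ frames coincide. So $s = \ell_x(v)/\ell_y(v')$ with $|v| \le M'$,
  and $|v'|$ is bounded because $s \ge 1$. This leaves finitely many candidates.

  Inflation turns a frame into a word of frames, and the frames on $[0,\infty)$
  form a fixed point of this substitution. For each candidate, generate the frames
  from the first one, and discard the candidate if more than $M'$ appear.
  Otherwise we can list the factors of the fixed point of any given length, and so
  test for a $5\rho$-conflict.
  \qed
\end{proof}

It remains to compute an $M$ such that, if there is a slope at all, there is one
in $[1,\lambda)$ with at most $M$ frames.

\section{The Non-Pisot Case}

The algebraic integer $\lambda > 1$ is a \emph{Pisot number} if all its other
conjugates have modulus less than $1$. This includes the integers $2,3,\ldots$\,.
An \emph{overlap} of two tilings is a pair of tiles, one from each, whose
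interiors meet, taken up to translation.

\begin{lemma}\label{lem:pisot}
  Let $s,\eta \in K$ be positive. Suppose that the pairs $(T,T+\lambda^n\eta)$,
  for $T \in s\Omega_y$ and $n \ge 0$, have only finitely many overlaps
  altogether. Then $\lambda$ is a Pisot number.
\end{lemma}
\begin{proof}
  Let the row vector $\mu_n$ record the proportion of the line occupied by each
  overlap of $T$ and $T + \lambda^n\eta$. By unique ergodicity it exists and does
  not depend on $T$. Inflation divides each overlap into overlaps in fixed
  proportions. Hence $\mu_n = \mu_0S^n$ for a stochastic matrix $S$.

  Let $t \mapsto \tilde t$ be an embedding of $K$ into $\mathbb{C}$ with
  $\tilde\lambda \ne \lambda$. Let $v(t)$ be the last vertex of $T$ at or before
  $t$, and let $g(t)$ be the image of $v(t) - v(0)$ under the embedding. The
  conjugate tile lengths form a left eigenvector of the substitution matrix for
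  $\tilde\lambda$. It is orthogonal to the vector of letter frequencies, a right
  eigenvector for $\lambda$. So $g(t) = o(t)$.

  In the overlap at $t$, the left endpoints of the two tiles differ by
  \[ d = v(t - \lambda^n\eta) + \lambda^n\eta - v(t), \qquad\text{so}\qquad
     \tilde d = \tilde\lambda^n\tilde\eta + g(t - \lambda^n\eta) - g(t) \,. \]
  Average over $t$. As $g(t) = o(t)$, the difference of the last two terms has
  mean zero. We obtain $\tilde\lambda^n\tilde\eta = \mu_0S^n\mathbf{d}$ for all
  $n$, where $\mathbf{d}$ is the column of the values $\tilde d$. So
  $\tilde\lambda$ is an eigenvalue of $S$. By the Perron--Frobenius theorem, an
  eigenvalue of a stochastic matrix has modulus less than $1$ or is a root of
  unity. No conjugate of $\lambda$ is a root of unity.
  \qed
\end{proof}

\begin{proposition}\label{prop:nonpisot}
  If $\lambda$ is not a Pisot number, then there is a computable $M$ such that
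  $Z_s$ has at most $M$ frames for every slope $s \in [1,\lambda)$.
\end{proposition}
\begin{proof}
  Compute $j$ such that, for $1 \le s < \lambda$, every interval of length
  $\lambda^j\min\ell_x$ in a tiling of $s\Omega_y$ contains a copy of each patch
  of two tiles. Put $\varepsilon_0 = \lambda^{-j}\min\ell_y$. Suppose two frames
  of $Z_s$ consist of the same tile $J$ with patches $P$ and $P + \varepsilon$,
  where $0 < \varepsilon < \varepsilon_0$. Then $\eta = \lambda^j\varepsilon$ lies
  in $K$ and is shorter than every tile of $s\Omega_y$.

  An overlap of $T$ and $T + \eta$ is determined by two consecutive tiles of $T$.
  So it occurs between $\Phi^jP$ and $\Phi^j(P + \varepsilon)$ inside
  $\lambda^jJ$. Hence every overlap of a pair $(T,T + \lambda^n\eta)$ occurs
  between $\Phi^{j+n}P$ and $\Phi^{j+n}(P + \varepsilon)$ inside $\lambda^{j+n}J$.
  Its two tiles then belong to two frames of $Z_s$ on one tile of $\Phi^{j+n}J$.
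  This leaves finitely many overlaps, contrary to Lemma~\ref{lem:pisot}.

  So distinct frames with the same labels are at least $\varepsilon_0$ apart,
  which bounds the number of frames.
  \qed
\end{proof}

\section{Coordinates for Pisot Tilings}\label{sec:coordinates}

In this section and the next, $\lambda$ is a Pisot number. Let $H$ be the product
of the completions of $K$ at all places where $\lambda$ has absolute value less
than~$1$. These are the archimedean places other than the given embedding
$K \subseteq \rr$, and the primes dividing $\lambda$. Put $G = \rr \times H$. For
$t \in K$ let $t^*$ be its image in $H$, and let $\bar t = (t,t^*)$. Note that
$t^* = 0$ only for $t = 0$. Elements of $K$ act on $H$ and $G$ by multiplication,
and $\lambda$ contracts $H$.

Let $\OO$ be the ring of integers of $K$ with $1/\lambda$ adjoined. Every
subgroup $\Lambda \subseteq K$ commensurable with $\OO$ gives a discrete cocompact
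subgroup $\bar\Lambda \subseteq G$, and we write $\covol(\Lambda)$ for the Haar
volume of $G/\bar\Lambda$. For $L \ge 1$ the ring $\zz[\lambda^{L},\lambda^{-L}]$
has finite index in $\OO$, since a power of a Pisot number generates the same
field. A \emph{box} is a product of closed balls, one in each factor. The next
lemma is the usual proof of strong approximation~\cite{cassels}.

\begin{lemma}\label{lem:box}
  There is a computable $C_K$ such that, for every fractional ideal
  $\mathfrak{a}$ of $\OO$, every box in $G$ of volume at least
  $C_K\covol(\mathfrak{a})$ meets every coset of $\bar{\mathfrak{a}}$. In
  particular the flow by $\rr \times \{0\}$ on each $G/\bar\Lambda$ is minimal.
\end{lemma}
\begin{proof}
  Fix a box $J_0$ centred at $0$ with $G = \bar\OO + J_0$. We may centre the given
  box $J$ at $0$. There is a box $J'$ centred at $0$ with $J'J_0 \subseteq J$
  whose volume is at least a fixed fraction of that of $J$. For large $C_K$,
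  Minkowski's theorem gives a non-zero $\alpha \in \mathfrak{a}$ with
  $\bar\alpha \in J'$. Then
  $G = \alpha\bar\OO + \alpha J_0 \subseteq \bar{\mathfrak{a}} + J$. For the last
  claim, take boxes that are long in the first coordinate.
  \qed
\end{proof}

\begin{definition}\normalfont
  Take a finite directed graph with an initial node and with edge labels in $K$.
  The sums $\sum_{n \ge 0}(\lambda^nd_n)^*$, where $d_0,d_1,\ldots$ are the labels
  of an infinite path from the initial node, form a \emph{graph set}. For
  $d \in K \setminus \{0\}$ and $L \ge 1$ we put
  \[ \Sigma(d,L) = \Big\{ \sum_{n \ge 0} \epsilon_n(\lambda^{Ln}d)^*
     \;\Big|\; \epsilon_n \in \{0,1\} \Big\} \,. \]
\end{definition}

Graph sets are compact subsets of $H$ and can be approximated to any precision.
The sets $\Sigma(d,L)$ are uncountable.

\begin{lemma}\label{lem:graph}
  Graph sets are effectively closed under finite unions, finite intersections and
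  the maps $b \mapsto t^* + \lambda^nb$ with $t \in K$. Emptiness and finiteness
  are decidable. For every graph set $B$ one can compute data of one of two kinds:
  \begin{enumerate}[label=(\alph*)]
    \item $d$ and $L$ such that $B$ contains a translate of $\Sigma(d,L)$;
    \item an integer $D \ge 1$ with $B \subseteq (D^{-1}\OO)^*$ and, if $B$ has
      more than one point, a non-zero $d \in K$ with $d^* \in B - B$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Write $B_v$ for the set obtained with initial node $v$. Of the closure
  properties only intersection needs proof. Let a triple $(v,v',t)$ stand for
  $B_v \cap (t^* + B'_{v'})$. Two edges labelled $d$ and $d'$ give an edge labelled
  $d$ that replaces $t$ by $(t + d' - d)/\lambda$. Starting from $0$, the numbers
  $t$ stay in a fixed fractional ideal and are bounded in $\rr$. We keep only
  triples with $t^*$ in a fixed box containing all $B_v - B'_{v'}$. By
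  discreteness there are finitely many, and they describe the intersection.

  Now remove all nodes that lie on no infinite path from the initial node; this
  decides emptiness. Repeating a closed path at $v$ gives a point of
  $B_v \cap K^*$, where $K^*$ denotes the image of $K$ in $H$. Consider closed
  paths no longer than the number of nodes. If two of them at one node give
  different points, then suitable powers of them have the same length $L$ and
  different sums. Concatenating these powers freely gives (a). Otherwise every
  node $v$ on a cycle has one such point $c_v^*$, and $c_v = d + \lambda c_{v'}$
  for every edge from $v$ to $v'$ with label $d$ inside a strongly connected
  component. Every infinite path ends in one component. So a common denominator
  $D$ of the labels and the $c_v$ is as in (b).

  Finally, choose a point $c_v^* \in B_v \cap K^*$ for every node. The set $B_v$
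  is a single point exactly if $c_{v'} = d + \lambda c_{v''}$ holds on all edges
  reachable from $v$, and an edge where it fails exhibits two points. The set $B$
  is finite exactly if $B_v$ is a single point for all $v$ on cycles, and then it
  can be listed.
  \qed
\end{proof}

For the rest of this section, $\Omega$ is the tiling space of a sequence in normal
form, with substitution $\sigma$, first letter $a_0$ and lengths $\ell(a) \in K$.
Let $\Lambda$ be the $\zz[\lambda,\lambda^{-1}]$-module generated by the lengths.
We call the numbers $\lambda^j\ell(a)$ with $j \ge 1$ \emph{returns}. Since all
images of $\sigma$ begin with $a_0$, every $T \in \Omega$ shares a tile with
$T + v$ when $v$ is a return.

For a vertex $p$ of $T$, let $p_n$ be the last vertex of level $n$ at or before
$p$, and put
\[ w_T(p) = \sum_{n \ge 0}(p_n - p_{n+1})^* \in H \,. \]
The numbers $\lambda^{-n}(p_n - p_{n+1})$ lie in a finite set, so the series
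converges and its values are bounded. For vertices $p,p'$ and large $n$, the
difference $p_n - p'_n$ is $0$ or $\pm\lambda^n\ell(a)$. Hence
$w_T(p) - w_T(p') = (p - p')^*$, and all points $(p,w_T(p))$ lie in one coset of
$\bar\Lambda$.

\begin{definition}\normalfont
  The tiling $T$ \emph{lies over} $g \in G$ if this coset is $g + \bar\Lambda$.
  Two tilings over the same point are \emph{twins}. If $T$ and $T'$ have a common
  vertex $p$, then $w_{T'}(p) - w_T(p)$ is the \emph{displacement} of $T'$ from
  $T$; it does not depend on $p$.
\end{definition}

If $T$ lies over $g$, then $T + t$ lies over $g + (t,0)$, $\Phi T$ lies over
$\lambda g$, and a tiling with displacement $b$ from $T$ lies over $g + (0,b)$.
The fixed tiling lies over $0$. By~\eqref{eq:rec}, tilings that agree on a long
interval have small displacement. So the coset depends continuously on $T$, and
by Lemma~\ref{lem:box} some tiling lies over each $g$.

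\begin{lemma}\label{lem:fibres}
  \begin{enumerate}
    \item For a patch $P$ with first vertex $p$, the \emph{window}
      $W(P) = \{w_T(p) \mid P \subseteq T \in \Omega\}$ is a computable graph set.
    \item Up to translation, twins have finitely many pairs of patches on
      intervals of a given length, and these can be listed. Tilings with
      sufficiently small displacement show only these pairs.
    \item The number of tilings over a point has a computable bound.
    \item For $g$ in a dense set $G_0 = \lambda G_0$, distinct tilings over $g$
      share no tile.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) The windows of single tiles are given by the graph on the alphabet that has
  an edge from $a$ to $b$ labelled $\ell(v)$ whenever $va$ is a prefix of
  $\sigma(b)$. In general choose $n$ with $|\sigma^{n-1}(a_0)| \ge |P|$. Each block
  $\sigma^n(b)$ of level $n$ is followed by $\sigma^{n-1}(a_0)$. So $W(P)$ is the
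  union of the sets $\ell(v)^* + \lambda^nW(b)$ for which $|v| < |\sigma^n(b)|$
  and $vP$ is a prefix of $\sigma^n(b)\sigma^{n-1}(a_0)$.

  (ii) Patches $P,P'$ with first vertices $p,p'$ extend to twins exactly if
  $p - p' \in \Lambda$ and $W(P)$ meets $(p - p')^* + W(P')$. This is decidable.
  Since $\bar\Lambda$ is discrete, these two compact sets come within distance $1$
  for only finitely many pairs of patches. A displacement smaller than $1$ and
  than all positive distances that occur in this way is small enough.

  (iii) By (ii), the tilings over a point have a bounded number of patches on
  $[-1,1]$. Distinct tilings have distinct such patches after applying $\Phi^{-n}$
  for large $n$.

  (iv) The set of tilings over $g$ is upper semicontinuous in $g$. It is thus
  continuous in the Hausdorff metric on a residual set $G_0$, which is invariant
  under $\lambda$ and under the flow. By minimality of the flow, its size is
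  constant on $G_0$. Fix $g_0 \in G_0$. For $g \in G_0$, the times $t$ at which
  $g + (t,0)$ is close to $g_0$ modulo $\bar\Lambda$ have uniformly bounded gaps.
  At these times distinct tilings over $g + (t,0)$ are close to distinct tilings
  over $g_0$. So distinct tilings over points of $G_0$ agree only on intervals of
  bounded length. If they shared a tile, their inflations would violate this
  bound.
  \qed
\end{proof}

\begin{definition}\normalfont
  A \emph{splitting pair} is a pair of twins with a vertex at $0$, with the same
  tile on one side of $0$ and different tiles on the other side. Let $B(\Omega)$
  be the set of $b \in H$ such that a splitting pair lies over $(0,b)$ with
  $w_T(0) = b$. We call $\Omega$ \emph{tame} if $B(\Omega)$ is finite, and
  \emph{wild} otherwise.
\end{definition}

The set $B(\Omega)$ is a computable graph set, so tameness is decidable. By
Lemma~\ref{lem:fibres}(iii), a tame space has finitely many splitting pairs. We
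prove one lemma for each case. The first limits the denominators that can occur
in $B(\Omega)$.

\begin{lemma}\label{lem:cantor}
  Given $L$, one can compute a bound for the index $[d\OO + \OO : \OO]$ that holds
  for all $d$ such that $B(\Omega)$ contains a translate of $\Sigma(d,L)$.
\end{lemma}
\begin{proof}
  Let $A$ be the set of $g \in G$ over which there are twins whose patches on
  $\{0\}$ differ, but have a common tile after some number of inflations. Then
  $\{0\} \times B(\Omega) \subseteq A$, $A + \bar\Lambda = A$ and
  $\lambda^{-1}A \subseteq A$. The set $A$ is closed, because there are finitely
  many pairs of patches and the condition persists when $0$ reaches the end of a
  tile. It misses $G_0$, so it is not all of $G$. Twins have finitely many
  overlaps, so we can decide which pairs of patches satisfy the condition. Modulo
  $\bar\Lambda$, the set $A$ is thus a computable finite union of products of an
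  interval and a graph set. By approximating it we find a box $J$ disjoint
  from~$A$.

  Suppose $b + \Sigma(d,L) \subseteq B(\Omega)$. For every finite sum
  $\xi = \sum_k\epsilon_k\lambda^{Lk}d$ with $\epsilon_k \in \{0,1\}$, and every
  $n \ge 0$, the set $A$ contains
  \[ \lambda^{-n}(0,b + \xi^*) = \lambda^{-n}(0,b) + \lambda^{-n}\bar\xi
     - (\lambda^{-n}\xi,0) \,. \]
  Let $n \to \infty$ through multiples of the order of $\lambda$ on the finite
  group $(d\OO + \Lambda)/\Lambda$, in such a way that $\lambda^{-n}(0,b)$
  converges modulo $\bar\Lambda$, say to $g$. We get $g + \bar\xi \in A$ for all
  $\xi$. Modulo $\Lambda$ the sequence $\lambda^{Lk}d$ is periodic, so the sums
  $\xi$ cover all of $\zz[\lambda^L,\lambda^{-L}]d$. Hence $A$ contains a coset of
  the lattice of $D(d\OO + \OO)$, where $D$ is chosen with
  $D\OO \subseteq \zz[\lambda^L,\lambda^{-L}] \cap \Lambda$. This coset misses
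  $J$. By Lemma~\ref{lem:box}, the index is less than
  $C_K\covol(D\OO)/\operatorname{vol}(J)$.
  \qed
\end{proof}

Call $T$ \emph{rational} if it lies over $\bar\alpha$ for some $\alpha \in K$.
Some power of $\lambda$ fixes $\alpha$ modulo $\Lambda$. The corresponding power
of $\Phi$ permutes the tilings over $\bar\alpha$. It induces a surjection, hence a
permutation, on their patches on $[-1,1]$. Therefore a tiling over $\bar\alpha$ is
determined by this patch, and is fixed by some $\Phi^k$ with $k \ge 1$. These
patches can be listed: their first vertex $p$ must satisfy
$p \in \alpha + \Lambda$, and $p^*$ must lie in the window.

\begin{definition}\normalfont
  Let $T$ be rational and $\Phi^kT = T$. The set $\cone(T)$ consists of all
  $b \in H$ such that, for some $n$, the point $\lambda^{kn}b$ is the displacement
  from $T$ of a tiling that agrees with $T$ on $[-1,1]$.
\end{definition}

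By inflation the same then holds for all larger $n$, with agreement on ever longer
intervals. So the cone depends neither on $k$ nor on the choice of $[-1,1]$.

\begin{lemma}\label{lem:cones}
  Let $\Omega$ be tame. There are finitely many pairs $(T,T')$ of distinct
  rational twins that share a tile, they can be listed, and every splitting pair
  is a translate of one of them. One can compute a box $U \subseteq H$ centred at
  $1$ such that $\cone(T) \cap u\cone(T') = \{0\}$ for all these pairs and all
  $u \in U$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:graph}, a splitting pair lies over $(0,\alpha^*)$ with
  $\alpha$ in a computable finite subset of $K$. Its translate by $\alpha$ is
  rational, and no other translate is. Conversely, distinct twins that share a
  tile have a translate that is a splitting pair. This proves the first claim.

  Let $(T,T')$ be one of the pairs, fixed by $\Phi^k$. A non-zero $b$ in both cones
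  would give, for all large $n$, twins with displacement $\lambda^{kn}b$ that split
  at the same place as $T$ and $T'$. Then $B(\Omega)$ would be infinite. So the
  cones meet only in $0$.

  Let $F$ be the set of displacements from $T$ of the tilings $T''$ such that
  $T''$ agrees with $T$ on $[-1,1]$ and $\Phi^{-k}T''$ does not. It is a computable
  finite union of translated windows. We have $0 \notin F$ and
  $\cone(T) \setminus \{0\} = \bigcup_{n \in \zz}\lambda^{kn}F$, since $T$ is
  determined among its twins by its patch on $[-1,1]$. Define $F'$ likewise. For
  $u$ near $1$, size alone separates $F$ from $u\lambda^{kn}F'$ for all $n$ outside
  a computable finite set. For the remaining $n$ the compact sets $F$ and
  $\lambda^{kn}F'$ are disjoint, and we find $U$ by approximating them.
  \qed
\end{proof}

\section{The Pisot Case}

We apply the previous section to $\Omega_x$ and $s\Omega_y$, whose modules are
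$\Lambda_x$ and $s\Lambda_y$. For positive $s \in K$ put
\[ \Gamma = \Lambda_x \cap s\Lambda_y, \qquad N(s) = [\Lambda_x : \Gamma] \,. \]
The index $N(s)$ plays the role of the numerator of $s$, and
$N(\lambda s) = N(s)$. As $\Lambda_x$ and $\Lambda_y$ are commensurable with
$\OO$, for each non-zero $d \in K$ we can compute $c_d$ such that, for all $s$,
\begin{equation}\label{eq:index}
  N(s) \le c_d\,[d\OO : d\OO \cap s\OO] = c_d\,[d\OO + s\OO : s\OO] \,.
\end{equation}
If $X \in \Omega_x$ and $Y \in s\Omega_y$ lie over a common point, then their
vertices $p$ and $q$ satisfy
\begin{equation}\label{eq:joint}
  w_X(p) - w_Y(q) = (p - q)^* \,.
\end{equation}
The tilings $\bX - t$ and $s\bY - t$ both lie over $(-t,0)$. As $G/\bar\Gamma$ is
compact, partners always lie over a common point. This point is unique modulo
$\bar\Gamma$, and depends continuously on the pair.

\begin{lemma}\label{lem:partners}
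  Let $s \in [1,\lambda)$ be a slope.
  \begin{enumerate}
    \item In the lifting property with $b - a \ge 4\rho$, if $X$ and $Y$ lie over
      $g$ and $X'$ lies over $g + (0,h)$, then the new partner also lies over
      $g + (0,h)$.
    \item For every $g$, every tiling of $\Omega_x$ or $s\Omega_y$ over $g$ has a
      partner over $g$.
    \item $Z_s$ has at most $cN(s)$ frames, for a computable $c$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) The displacement of $X'$ from $X$ is $h$, since $\bar\Lambda_x$ meets
  $\{0\} \times H$ only in $0$. By~\eqref{eq:joint}, the new partner has the same
  displacement from $Y$.

  (ii) We treat $\Omega_x$; the other case is the same. Let $E$ be the set of pairs
  $(X,g + \bar\Gamma)$ such that $X$ and one of its partners lie over $g$. It is a
  continuous image of $Z_s$, hence minimal. For $\gamma \in \Lambda_x$, adding
  $\bar\gamma$ to the second coordinate gives a minimal set $E_\gamma$, which
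  equals $E$ or is disjoint from it. Every $X$ has a partner, so it suffices to
  prove $E_\gamma = E$ for all $\gamma$. The returns generate $\Lambda_x/\Gamma$,
  so let $\gamma$ be a return.

  Choose $(X,g) \in E$ such that $X$ and $X + \gamma$ agree near $0$. Then $E$
  contains
  \[ (\Phi^nX,\ \lambda^ng) \qquad\text{and}\qquad
     (\Phi^n(X + \gamma),\ \lambda^ng + (\lambda^n\gamma,0)) \,. \]
  Let $n \to \infty$ through multiples of the order of $\lambda$ on
  $\Lambda_x/\Gamma$. The first coordinates approach each other, and
  $(\lambda^n\gamma,0) \equiv \bar\gamma - (0,\lambda^n\gamma^*)$ tends to
  $\bar\gamma$ modulo $\bar\Gamma$. So $E$ meets $E_\gamma$.

  (iii) A tiling $X$ lies over $N(s)$ points modulo $\bar\Gamma$. By
  Lemma~\ref{lem:fibres}(iii) it has boundedly many partners over each. By lifting,
  all frames are obtained from one tiling $X$ for each of the finitely many patches
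  on the $2\rho$-neighbourhood of a tile.
  \qed
\end{proof}

\begin{proposition}\label{prop:wild}
  If $\Omega_y$ is wild, then $N(s)$ has a computable bound, valid for all
  slopes~$s$.
\end{proposition}
\begin{proof}
  List the pairs $(P,P')$ of patches that twins in $\Omega_x$ have on intervals of
  length $6\rho$. Let $p$ be the first vertex of $P$, and let $B(P,P')$ be the set
  of values $w_X(p)$ for twins $X \supseteq P$ and $X' \supseteq P'$. These are
  finitely many graph sets, independent of $s$. Compute the data of
  Lemma~\ref{lem:graph} for each of them and for $B(\Omega_y)$.

  Let $s \in [1,\lambda)$ be a slope. We claim that $sB(\Omega_y) = B(s\Omega_y)$
  is a finite union of translates of sets $B(P,P')$. Let $(Y,Y')$ be a splitting
  pair over $(0,b)$. Choose partners $X,X'$ over $(0,b)$, and let $P,P'$ be their
  patches on $[-3\rho,3\rho]$. Then $b \in B(P,P') - p^*$. For any $b'$ in this set
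  there are twins over $(0,b')$ containing $P$ and $P'$. By lifting and
  Lemma~\ref{lem:partners}(i), they have partners over $(0,b')$ that agree with $Y$
  and $Y'$ on $[-\rho,\rho]$. So $b' \in B(s\Omega_y)$. Since $Z_s$ has finitely
  many frames, only finitely many $p$ arise. The claim follows.

  If one of the sets in the union has data $d,L$ of kind (a), then $B(\Omega_y)$
  contains a translate of $\Sigma(d/s,L)$. Lemma~\ref{lem:cantor} bounds
  $[d\OO + s\OO : s\OO]$. Otherwise $B(\Omega_y)$ is countable, so it has data of
  kind (b), with some denominator $D$. As it is infinite, one of the sets in the
  union has more than one point. The number $d$ computed for that set lies in
  $sD^{-1}\OO$, and so $[d\OO + s\OO : s\OO] \le [\OO : D\OO]$. In both cases $d$
  comes from a finite list, and we conclude by~\eqref{eq:index}.
  \qed
\end{proof}

Example~\ref{ex:many} shows that $N(s)$ can be unbounded in the tame case. We
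first prove that, for large $N(s)$, a tiling has as many partners as possible.

\begin{lemma}\label{lem:saturated}
  Let $\Omega_y$ be tame. There is a computable $N_0$ such that the following holds
  for every slope $s \in [1,\lambda)$ with $N(s) > N_0$. Whenever $X \in \Omega_x$
  and $Y \in s\Omega_y$ lie over the same point $g$, some partner of $X$ over $g$
  shares a tile with~$Y$.
\end{lemma}
\begin{proof}
  We first show that it suffices to prove the conclusion for one point $g_0$.
  Given $g$, $X$ and $Y$, use Lemma~\ref{lem:box} to choose $t_n$ with
  $g + (t_n,0) \equiv g_0 + (0,b_n)$ modulo $\bar\Gamma$ and $b_n \to 0$. We may
  assume that $X + t_n \to X_0$ and $Y + t_n \to Y_0$. The limits lie over $g_0$.
  Since the lattices are discrete, the tilings agree with their limits on growing
  intervals, without any further translation. Some partner of $X_0$ over $g_0$
  shares a tile with $Y_0$. For large $n$ it lifts to a partner of $X + t_n$ over
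  $g_0 + (0,b_n)$ that shares a tile with $Y + t_n$. Now translate back.

  Next we connect any two of the finitely many tilings $X,X' \in \Omega_x$ over $0$
  by a chain. Choose $v \in \Lambda_x$ such that $X + v$ and $X'$ share a tile.
  After applying a power of $\Phi$ that fixes $X$ and $X'$, we may assume
  $v = v_1 + \cdots + v_m$, where each $v_i$ or its negative is a return. Put
  $X_i = X + v_1 + \cdots + v_i$ for $0 \le i \le m$, and $X_{m+1} = X'$.
  Consecutive tilings share a tile, and $X_i$ lies over some $(0,h_i)$, with
  $h_0 = h_{m+1} = 0$. Further inflation lengthens the agreements and contracts the
  displacements. By Lemma~\ref{lem:fibres}(ii) we can thus effectively arrange the
  following, for a bounded interval $I$ and all $i$:
  \begin{itemize}
    \item $X_i$ and $X_{i+1}$ agree on a subinterval of $I$ of length $6\rho$;
    \item $I$ is covered by finitely many unit intervals $J$, and on the
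      $3\rho$-neighbourhood of each $J$ the pair $(X_i,X_{i+1})$ agrees with a pair
      of twins, which lies over some point $(0,h_{i,J})$.
  \end{itemize}
  None of this depends on $s$.

  Call $\gamma \in \Lambda_x$ exceptional if a translate of a splitting pair of
  $s\Omega_y$ lies over $\bar\gamma + (0,h_{i,J})$, for some $X$, $X'$, $i$ and
  $J$. For a fixed splitting pair and fixed $h_{i,J}$, this condition determines
  $\gamma^*$ modulo $(s\Lambda_y)^*$, and so determines $\gamma$ modulo $\Gamma$.
  The number of exceptional classes therefore has a computable bound $N_0$. Let
  $N(s) > N_0$, and choose a $\gamma$ that is not exceptional.

  Suppose $Y_i$ is a partner of $X_i$ over $\bar\gamma + (0,h_i)$. Lifting gives a
  partner $Y_{i+1}$ of $X_{i+1}$ over $\bar\gamma + (0,h_{i+1})$ that agrees with
  $Y_i$ on part of $I$. If they did not agree on all of $I$, they would split at a
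  vertex in some $J$. Lifting them to the twins chosen for $J$ would give a
  translate of a splitting pair over $\bar\gamma + (0,h_{i,J})$. So they agree on
  $I$. Following the chain, we see that every partner of $X$ over $\bar\gamma$
  shares a tile with a partner of $X'$ over $\bar\gamma$.

  The tilings of $\Omega_x$ over $\bar\gamma$ are those over $0$. By
  Lemma~\ref{lem:partners}(ii), every $Y$ over $\bar\gamma$ is a partner of one of
  them. So the conclusion holds for $g_0 = \bar\gamma$.
  \qed
\end{proof}

\begin{proposition}\label{prop:tame}
  If $\Omega_y$ is tame, then there is a computable $N_1$ such that, if there is a
  slope, there is a slope $s'$ with $N(s') \le N_1$.
\end{proposition}
\begin{proof}
  Let $s \in [1,\lambda)$ be a slope. We may assume $N(s) > N_0$. Apply
  Lemma~\ref{lem:cones} to $\Omega_y$. It gives a box $U$ and finitely many pairs,
  each over some $\bar\alpha$. Compute $D \ge 1$ such that
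  $D\OO \cdot (\alpha + \Lambda_y) \subseteq \Lambda_x \cap \Lambda_y$ for all these
  $\alpha$. Put $\mathfrak{b} = \OO + s\OO$.

  We choose $s'$ close to $s$ in $H$ and congruent to $s$, and leave its real value
  free. Take $\theta > 0$ such that the box $[\theta,2\theta] \times sU$ has volume
  $C_K\covol(D\mathfrak{b})$. By Lemma~\ref{lem:box} there is
  $s' \in s + D\mathfrak{b}$ with $\overline{s'}$ in this box. Thus $s' > 0$ and
  $u = (s'/s)^* \in U$. Multiplication by $s'$ scales volume in $G$ by at most a
  computable constant times the volume of the box. Hence
  \[ [\OO + s'\OO : s'\OO] \le [\mathfrak{b} : s'\OO]
     = \covol(s'\OO)/\covol(\mathfrak{b}) \]
  has a computable bound, and by~\eqref{eq:index} so has $N(s')$. Writing
  $s' = s(1 + D\omega) + D\omega'$ with $\omega,\omega' \in \OO$, we also get, for
  each $\alpha$,
  \begin{equation}\label{eq:apex}
    s'(\alpha + \Lambda_y) \subseteq s(\alpha + \Lambda_y) + \Lambda_x \,.
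  \end{equation}

  We show that $s'$ is a slope. By~\eqref{eq:joint}, the differences $p - q$ between
  nearby vertices of $\bX$ and $s'\bY$ give a bounded subset of a lattice. So there
  are finitely many frames. By Lemma~\ref{lem:build}, it remains to refute that
  there is an $R$-conflict $t_R,t'_R$ for every $R$. If there is, then along a
  subsequence
  \[ (\bX - t_R,\ s'\bY - t_R) \to (X,s'T_1), \qquad
     (\bX - t'_R,\ s'\bY - t'_R) \to (X,s'T_2) \,, \]
  with exact agreement on growing intervals. The tilings $T_1,T_2 \in \Omega_y$
  agree on $(-\infty,0)$, so their displacement is $0$, and they form a splitting
  pair. After subtracting one constant from all $t_R$ and $t'_R$, we may assume
  that $(T_1,T_2)$ is one of the listed pairs, and lies over $\bar\alpha$.

  For large $R$, by~\eqref{eq:joint}, the displacement $b$ of $\bX - t_R$ from $X$
  equals that of $s'\bY - t_R$ from $s'T_1$. So $X$ and $s'T_1$ both lie over
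  $(-t_R,-b)$. This point is therefore $\bar\beta$ for some
  $\beta \in s'(\alpha + \Lambda_y)$. In particular $X$ is rational, and $b \ne 0$
  because $t_R \ne 0$. The same argument applies to $t'_R$. Hence
  \begin{equation}\label{eq:meet}
    \cone(X) \cap s'\cone(T_i) \ne \{0\} \qquad (i = 1,2) \,.
  \end{equation}

  We now return to the slope $s$. By~\eqref{eq:apex}, $X$ and $sT_1$ lie over a
  common point $\bar\beta_1$ with $\beta_1 \in s(\alpha + \Lambda_y)$. By
  Lemma~\ref{lem:saturated}, $X$ has a partner $sT$ over $\bar\beta_1$ such that $T$
  shares a tile with $T_1$. Lifting and Lemma~\ref{lem:partners}(i) give
  $\cone(X) \subseteq s\cone(T)$. With~\eqref{eq:meet} this yields
  \[ \cone(T) \cap u\cone(T_i) \ne \{0\} \qquad (i = 1,2) \,. \]
  If $T \ne T_1$, this contradicts Lemma~\ref{lem:cones} for the pair $(T,T_1)$. If
  $T = T_1$, it contradicts that lemma for the pair $(T_1,T_2)$.
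  \qed
\end{proof}

\section{Decidability}

We can now put the three cases together.

\begin{theorem}\label{thm:main}
  Given two uniformly recurrent morphic sequences $x$ and $y$, it is decidable
  whether $x \ge y$, and whether $x \equiv y$. If $x \ge y$, then an FST that
  transforms $x$ into $y$ can be computed.
\end{theorem}
\begin{proof}
  Periodicity is decidable by Theorem~\ref{thm:known}. If $y$ is periodic, then
  $x \ge y$, by an FST that repeats its period. If $x$ is periodic and $y$ is not,
  then $x \not\ge y$. Otherwise replace $x$ and $y$ by derived sequences in normal
  form.

  Test whether their eigenvalues have a common power greater than $1$. This is
  decidable: in that case both are powers of one algebraic integer of bounded degree
  and height, and there are finitely many candidates for it. If the test fails, then
  $x \not\ge y$ by Lemma~\ref{lem:runs}. Otherwise pass to a common eigenvalue
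  $\lambda$. Now $x \ge y$ holds exactly if there is a slope in $[1,\lambda)$.

  Compute $M$ such that, if there is such a slope, there is one with at most $M$
  frames. If $\lambda$ is not a Pisot number, use Proposition~\ref{prop:nonpisot}.
  If it is, decide whether $\Omega_y$ is wild or tame, and use
  Proposition~\ref{prop:wild} or Proposition~\ref{prop:tame}, followed by
  Lemma~\ref{lem:partners}(iii). Then $x \ge y$ if and only if the set computed in
  Lemma~\ref{lem:search} is non-empty. For a slope in that set,
  Lemma~\ref{lem:build} constructs the transducer. To decide $x \equiv y$, run the
  algorithm in both directions.
  \qed
\end{proof}

Propositions~\ref{prop:nonpisot} and~\ref{prop:wild} apply to every slope. They
thus also show that the behaviour of Example~\ref{ex:many} is confined to the tame
case.

\begin{corollary}
  Let $x$ and $y$ be in normal form with common eigenvalue $\lambda$. Unless
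  $\lambda$ is a Pisot number and $\Omega_y$ is tame, there are only finitely many
  slopes up to powers of $\lambda$, and they can all be computed.
\end{corollary}

\end{document}
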